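# Self-sustained flavor cascade from a neutrino antenna in a matter gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a falling matter density, each pulsating mode of a self-interacting neutrino gas is unstable only over a finite distance and gains a finite factor $G$. Linear theory then requires a seed of size $G^{-1}$ for flavor conversion. We determine the nonlinear threshold in the limit of a slowly varying density with very weak, static, random fluctuations, and prove that it is $G^{-3/2}$. Seeds smaller by any power of $G$ stay small over exponentially long distances. For any power above the threshold, there is a seed with only two frequencies that produces order-one conversion with probability tending to one. Modes that have already been amplified generate a new frequency that has yet to cross the unstable band, and this process sustains itself. The result holds for generic unstable spectra with any finite number of angles and energies, for both slow and fast instabilities. At fixed seed size, conversion survives in gradients 50% steeper than the linear criterion allows.

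## 1 Introduction

In a core-collapse supernova (SN), neutrino-neutrino refraction makes the flavor evolution collective and nonlinear (see [1] for reviews). The resulting instabilities need not respect the symmetries of the source. The line model [2] shows this most simply, and a pulsating perturbation can remain unstable in dense matter because its frequency compensates the matter potential [3]. Capozzi, Dasgupta and Mirizzi [4] followed these temporal instabilities numerically for two beams in declining density profiles. They observed a cascade in frequency, a nonlinear speed-up, and large conversions when the densities vary slowly enough.

Later work has quantified the effect of a matter gradient. As for parametric instabilities in an inhomogeneous plasma [5], a wave is swept through the unstable band and its amplification is finite. After the simulations of Sigl [6], Bhattacharyya, Wu and Xiong [7] computed the growth integral for two beams and proposed a critical gradient. Zaizen and Nagakura [8] obtained an adiabaticity criterion, which they compared with global simulations. Fiorillo and Raffelt [9] developed a ray-tracing theory and found that gradients severely limit slow instabilities below the shock. All these criteria are linear. The simulations of [7] also show nonlinear terms seeding modes that become unstable later, which is the closest precursor of the present work. To our knowledge, no nonlinear threshold has been derived.

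Here we derive this threshold. The mechanism is the following. Two modes of frequencies $p_{m-2}>p_{m-1}$, which have already been amplified, drive the frequency $p_m=2p_{m-1}-p_{m-2}$. This one is amplified further out, where the density is lower. The amplitudes should therefore obey

$$a_m\sim G\,a_{m-1}^2\,a_{m-2}. \tag{1.1}$$

The recursion runs away above $a=G^{-1/2}$, which corresponds to a seed $G^{-3/2}$. The difficulty is to show that the coupling omitted in Eq. (1.1) is not exponentially small, since the waves are in general not phase matched. We prove that very weak density fluctuations guarantee this.

Recycling transient growth through a nonlinearity is the "bootstrapping" idea of shear-flow theory [10]. Phase matching by a modulated medium comes from nonlinear optics [11]. Linear mode coupling by density fluctuations has been studied for neutrinos in [12, 13].

In Sec. 2 we describe the model and its linear stability analysis. In Sec. 3 we state and prove the threshold theorem. In Sec. 4 we check its hypotheses for the antenna of [4] and for multi-angle spectra. We conclude in Sec. 5.

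## 2 Setup of the flavor evolution

### 2.1 Equations of motion

We consider two flavors and $N$ modes emitted from $z=0$. Mode $j$ has vacuum frequency $\omega_j$, spectral weight $g_j\ne0$, and direction $\mathbf v_j$ with $z$ component $v_j>0$. As in the simulations of [4], the solution is independent of the transverse coordinates. We neglect the vacuum mixing angle and supply the seed at the boundary. With $\mu_{jl}=\mu(1-\mathbf v_j\cdot\mathbf v_l)$, constant $\mu$, and $s_j=(1-|S_j|^2)^{1/2}$, the flavor coherence obeys

$$i(\partial_t+v_j\partial_z)S_j=\Big(\lambda-\omega_j+\sum_l\mu_{jl}g_ls_l\Big)S_j-s_j\sum_l\mu_{jl}g_lS_l . \tag{2.1}$$

The conversion probability is $(1-s_j)/2\ge|S_j|^2/4$.

The matter potential is

$$\lambda(z)=\lambda_0-\eta z-\rho(z),\qquad \rho(z)=\sum_{\nu\ge0}\rho_\nu\,\beta(z-\nu). \tag{2.2}$$

The unit of length is the size of a fluctuation cell, which is arbitrary but fixed. The shape $\beta\not\equiv0$ is continuous, supported in $[0,1]$, and satisfies $0\le\beta\le1$. The $\rho_\nu$ are independent and uniform in $[-\sigma,\sigma]$. We study $\eta\to0$ with

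$$\sigma\le\eta^4,\qquad \eta\ln\sigma\to0 .$$

For example, $\sigma=\eta^M$ is allowed for any $M\ge4$.

### 2.2 Evolution of Fourier modes

Write $S=\sum_pS^p(z)e^{-ipt}$, summed over any countable set of frequencies, and define

$$\|S\|=\sum_p|S^p|.$$

Here $|\cdot|$ is the maximum norm on $\mathbb C^N$, or the induced norm on matrices and rows. We define the detuning $\xi=p-\lambda_0+\eta z$ and set $u_j=1/v_j$. Then

$$\partial_zS^p=iH(\xi+\rho)S^p+i\mathcal N^p(S),\qquad H(\xi)=\xi J+H_0, \tag{2.3}$$

where $J=\mathrm{diag}(u_j)$ and

$$(H_0)_{jl}=u_j\Big[\Big(\omega_j-\sum_{l'}\mu_{jl'}g_{l'}\Big)\delta_{jl}+\mu_{jl}g_l\Big],$$

$$\mathcal N_j=u_j\sum_l\mu_{jl}g_l\big[(1-s_l)S_j-(1-s_j)S_l\big].$$

The cubic part of $\mathcal N$ is $T(S,S,S^*)$, with

$$T_j(A,B,C)=\tfrac14\sum_l(H_0)_{jl}(A_jB_l+A_lB_j)(C_l-C_j). \tag{2.4}$$

The norm is submultiplicative. Expanding the square root, and setting $\bar\mu=\max_ju_j\sum_l|\mu_{jl}g_l|$, we obtain

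$$\|\mathcal N(S)\|\le2\bar\mu\|S\|^3,\qquad \|\mathcal N(S)-\mathcal N(\tilde S)\|\le C(\|S\|+\|\tilde S\|)^2\|S-\tilde S\|. \tag{2.5}$$

The first bound holds for norms below 1 and the second for norms up to $1/2$. The usual contraction argument gives a unique solution as long as $\|S\|<1$. If $S$ has a single frequency, $\mathcal N(S)$ has only that frequency.

### 2.3 Linearized stability analysis

The local wave numbers $k_a(\xi)$ are the roots of $D(\xi,k)=\det(k-H(\xi))$. The growth rate, growth integral and gain are

$$\kappa(\xi)=\max_a|\mathrm{Im}\,k_a(\xi)|,\qquad \Gamma=\int\kappa\,d\xi,\qquad G=e^{\Gamma/\eta}.$$

We also define

$$c_j=\sum_{l:\,v_l\ne v_j}\frac{\mu_{jl}^2g_jg_l}{v_l-v_j}.$$

Our hypotheses are:

- **(A1)** Modes with equal $v_j$ have the same direction and different $\omega_j$.
- **(A2)** $D$ is irreducible over $\mathbb C$, and some $c_j\neq0$.
- **(A3)** There is an instability: $\Gamma>0$.

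We shall use two consequences.

*Large detuning.* By (A1), the blocks of $H_0$ in the eigenspaces of $J$ are diagonal with distinct entries. Analytic perturbation theory [14] then gives an $R$ such that, for $|\xi|\ge R$, the roots are simple and single valued, and real for real $\xi$. The right and left eigenvectors $e_j,\ell_j$ are holomorphic in $1/\xi$ and tend to the coordinate vectors. Moreover,

$$k_j=u_j\xi+(H_0)_{jj}+c_j/\xi+O(\xi^{-2}). \tag{2.6}$$

In this basis the linear equation reads

$$y_a'=i(k_a+u_a\rho)y_a+O(\eta/\xi^2+|\rho/\xi|)\,|y|.$$

So the linear propagator $U$ and its inverse are bounded by a constant on any stretch with $|\xi|\ge R$, in two cases:

- $\rho$ is complex with $|\rho|\le\eta$, and the length is $O(1/\eta)$.
- $\rho$ is real with $|\rho|\le\sigma$, and the length is $e^{O(1/\eta)}$. In this case $\int|\rho/\xi|\,dz=O(\sigma/\eta^2)$.

We call $|\xi|\le R$ *the band*.

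*Irreducibility.* By (A2), any branch $k_a$ can be continued analytically into any other, and none is an affine function of $\xi$. No difference $k_b-k_a$ with $a\ne b$ is affine either. If it equalled an affine $f(\xi)$, the monic irreducible polynomials $D(\xi,k+f)$ and $D(\xi,k)$ would share a root and coincide. Their $k^{N-1}$ coefficients would then give $f=0$.

## 3 Nonlinear threshold

**Theorem.** Assume (A1)–(A3). There is $A_*>0$, independent of $\eta$, $\sigma$ and $\gamma$, such that the following holds for each fixed $\gamma$ and all sufficiently small $\eta$.

**(a)** Let $\gamma>3/2$. For every realization of $\rho$ and every seed with $\|S(0)\|\le G^{-\gamma}$,

$$\|S(z)\|\le G^{1-\gamma+o(1)}\qquad\text{for all } z\le G^{\gamma-3/2}.$$

**(b)** Let $1<\gamma<3/2$. There is a seed with two frequencies and $\|S(0)\|\le G^{-\gamma}$, independent of the realization, with the following property. With probability at least $1-\eta$, there are a mode $j$ and a distance $z_*\le C\eta^{-1}\ln\frac1{3/2-\gamma}$ such that

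$$|S_j(t,z_*)|\ge A_*\qquad\text{for all }t .$$

For the same seed and the same medium, the linearized solution is at most $G^{1-\gamma+o(1)}\to0$ over this distance.

### 3.1 Amplification of a single frequency

Let

$$w(\xi)=\exp\Big(\eta^{-1}\int_{-\infty}^{\xi}\kappa\Big),$$

which rises from 1 to $G$. We label positions by the detuning of the frequency under consideration.

**Lemma 1.** There is $K=e^{o(1/\eta)}$, with $K\ge1/\sigma$, such that for every frequency:

(i) For all complex $|\rho_\nu|\le\eta$ and $-R\le\xi'\le\xi\le R$, one has $|U(\xi,\xi')|\le Kw(\xi)/w(\xi')$.

(ii) Some choice of $\rho_\nu\in\{0,\sigma\}$ in the cells inside the band gives $|U(R,-R)|\ge G/K$.

*Proof.* Call a closed interval *regular* if the roots on it are simple and the set of branches with growth rate $-\mathrm{Im}\,k_a=\kappa$ does not change. Fix $\alpha>0$. Away from finitely many points the $\mathrm{Im}\,k_a$ are real analytic. The band therefore splits into finitely many regular intervals, separated by gaps of total length at most $\alpha$.

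On a regular interval the other branches grow at rates at most $\kappa-\kappa_0$, for some $\kappa_0>0$. In the eigenbasis, let $y_+$ be the Euclidean norm of the fastest components and $y_-$ that of the others. Then

$$|y_+'-\kappa y_+|\le\tau(y_++y_-),\qquad y_-'\le(\kappa-\kappa_0)y_-+\tau(y_++y_-), \tag{3.1}$$

with $\tau=O(\eta)$. It follows that $(y_++y_-)'\le(\kappa+2\tau)(y_++y_-)$ and

$$(y_+-y_-)'\ge(\kappa-2\tau)(y_+-y_-)+(\kappa_0-4\tau)y_- . \tag{3.2}$$

Thus $|U|$ equals the ratio of the values of $w$, up to $\alpha$-dependent constant factors. For the lower bound, start with $y_-=0$. The gaps contribute at most $e^{C\alpha/\eta}$ to $U$ and to its inverse, with $C$ independent of $\alpha$. As $\alpha$ is arbitrary, (i) follows.

For (ii), take $L$ consecutive cells near a generic point $\xi$ of a gap, and shift $z$ so that they fill $[0,L]$. With $U(z)$ the propagator from 0 at $\rho=0$, define

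$$Y(\nu)=\int\beta(z-\nu)\,U(z)^{-1}JU(z)\,dz. \tag{3.3}$$

Let $W(\rho)$ be the propagator across these cells. At $\rho=0$, its mixed derivative in $\rho_{\nu_1},\dots,\rho_{\nu_r}$, with $\nu_1<\dots<\nu_r$, is $i^rU(L)Y(\nu_r)\cdots Y(\nu_1)$.

Set $\hat\beta(q)=\int\beta e^{iqz}dz$. At $\eta=0$, in the eigenbasis,

$$Y_{ab}(\nu)=\hat\beta(k_b-k_a)\,e^{i(k_b-k_a)\nu}J_{ab},\qquad J_{aa}=k_a'.$$

Since $k_b-k_a$ is not constant, at generic $\xi$ we have, for $a\ne b$,

$$k_b-k_a\notin2\pi\mathbb Z,\qquad \hat\beta(k_b-k_a)\ne0,\qquad k_a'\ne k_b'.$$

By the Vandermonde determinant, the span of any $N^2$ consecutive $Y(\nu)$ contains $Y(0)$ and $\mathrm{diag}(k_a')$. The unital algebra generated by these two matrices contains all diagonal matrices and every matrix unit with $J_{ab}\neq0$. It therefore contains $H(\xi)$ and $J$. These have no common proper invariant subspace, because $D$ is irreducible. By Burnside's theorem the algebra consists of all matrices.

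Hence, for some fixed $L$, the mixed derivatives of $W$ (including order zero) span all matrices. By continuity this holds uniformly for small $\eta$, also when derivatives are replaced by difference quotients between $0$ and $\sigma$. So for any matrices $M_1,M_2$, some choice $\rho_\nu\in\{0,\sigma\}$ gives

$$|M_2WM_1|\ge c\,\sigma^L|M_2||M_1|.$$

Applying this in each gap in turn yields $|U(R,-R)|\ge c_\alpha\sigma^{C_\alpha}e^{-C\alpha/\eta}G$. Since $\eta\ln\sigma\to0$ and $\alpha$ is arbitrary, (ii) follows. ∎

From now on, $X\lesssim Y$ means $X\le K^CY$, and $X\ll Y$ means $X\le G^{-c}Y$, for constants $C,c>0$ independent of $\eta$. Powers of $1/\eta$ are absorbed in $K$.

### 3.2 Seeds below the threshold

Let $\mathcal G$ bound all forward propagators up to distance $z$. Duhamel's formula and Eq. (2.5) give

$$\|S(z)\|\le\mathcal G\|S(0)\|+2\bar\mu\mathcal G\int_0^z\|S\|^3dz'.$$

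Integrating this inequality, we find

$$\|S(z)\|\le\frac{\mathcal G\|S(0)\|}{\big(1-4\bar\mu\,\mathcal G^3\|S(0)\|^2z\big)^{1/2}}, \tag{3.4}$$

as long as the right side is real and below 1. This bound holds for any matter profile. In our case Lemma 1(i) and Sec. 2.3 give $\mathcal G\lesssim G$. This proves part (a) and the last sentence of part (b).

### 3.3 Mixing of three frequencies

Consider detunings $\xi_r=\xi_0+r\Delta$, $r=0,1,2$. Let $\Omega\subset\mathbb C^2$ be the set of $(\xi_0,\Delta)$ where all $|\xi_r|>R$. It is connected, since any path avoiding the three lines $\xi_r=0$ can be dilated into it.

Branch labels $a,b$ refer to $\xi_1$, $c$ to $\xi_2$, and $d$ to $\xi_0$. The phase mismatch is

$$q=q_{abcd}=k_a+k_b-k_c-k_d .$$

We call the differences $k_e(\xi_r)-k_f(\xi_r)$, including zero, *linear frequencies*. With $Z_r(k)=(k-H(\xi_r))^{-1}$, define

$$\begin{aligned}V_{abcd}={}&\ell_dJZ_0(k_d+q)\,T(e_a,e_b,e_c)+\ell_dT\big(Z_1(k_a-q)Je_a,e_b,e_c\big)\\&+\ell_dT\big(e_a,Z_1(k_b-q)Je_b,e_c\big)+\ell_dT\big(e_a,e_b,Z_2(k_c+q)Je_c\big).\end{aligned} \tag{3.5}$$

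This will be the amplitude for four-wave mixing assisted by one scattering off the density fluctuations.

**Lemma 2.** On $\Omega$:

(i) $q_{abcd}$ minus a linear frequency is never a constant function.

(ii) $q_{aacd}-q_{a'b'c'd'}$ is constant only if $(a',b',c',d')=(a,a,c,d)$.

(iii) No $V_{aacd}$ vanishes identically.

*Proof.* Suppose $f_0(\xi_0)+f_1(\xi_1)+f_2(\xi_2)$ is constant. Since $\xi_1=(\xi_0+\xi_2)/2$, applying $\partial_{\xi_0}\partial_{\xi_2}$ gives $f_1''=0$, and then all three functions are affine. A linear frequency involves only one detuning. A failure of (i) would thus make $k_c$ or $k_d$ affine, which is excluded.

In (ii), the same argument gives $c=c'$ and $d=d'$, so $2k_a-k_{a'}-k_{b'}$ is constant. If $a'=b'$, then $a=a'$. Otherwise, by continuation, every branch equals the mean of two distinct branches plus one and the same constant. At real $\xi>R$, the largest branch makes this constant positive and the smallest makes it negative, a contradiction.

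By (i), $V_{aacd}$ is meromorphic on $\Omega$. Fix $\xi_1$ very large and take $\xi_0$ around a loop avoiding the branch points. Then $\xi_2$ stays outside the disc of radius $R$, so $d$ can be changed at will while $a$ and $c$ are unchanged. The same can be done for $c$ and for $a$. Thus if one $V_{aacd}$ vanishes identically, all do.

It remains to evaluate $V_{jjjj}$ for a $j$ with $c_j\ne0$. We drop the index and normalize $\ell e=1$, $\ell e'=0$. With $Z_{\rm red}$ the reduced resolvent at $k$, first-order perturbation theory gives

$$k'=\ell Je,\qquad e'=Z_{\rm red}Je,\qquad \ell'=\ell JZ_{\rm red}.$$

Let $T_0(\xi)=\ell T(e,e,e)$ and send $\Delta\to0$ at large real $\xi$, so that $q=-k''\Delta^2+O(\Delta^4)$. The pole terms of Eq. (3.5) add up to

$$\ell_dT(e_a,e_a,e_c)\,\frac{k'(\xi_0)-2k'(\xi_1)+k'(\xi_2)}{q}\;\longrightarrow\;-T_0\frac{k'''}{k''}.$$

The regular terms tend to $T_0'$.

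For $v_l\ne v_j$, the $l$-th component of $e$ is $(H_0)_{lj}/[(u_j-u_l)\xi]+O(\xi^{-2})$. By Eq. (2.4), the $j$-th component of $T(e,e,e)$ is therefore $-c_j/(2\xi)+O(\xi^{-2})$. The other components of $T(e,e,e)$ and of $\ell$ are $O(1/\xi)$, so $T_0=-c_j/(2\xi)+O(\xi^{-2})$. Equation (2.6) gives $k'''/k''=-3/\xi+O(\xi^{-2})$. Hence

$$\lim_{\Delta\to0}V_{jjjj}=T_0'-T_0\frac{k'''}{k''}=-\frac{c_j}{\xi^2}+O(\xi^{-3})\neq0 .\qquad∎$$

Now take a window $[0,L]$ of cells, with detunings $\xi_r$ at its entrance and propagators $U_r(z)$. For a row $\psi$ and vectors $\varphi,\tilde\varphi$, set

$$I(\rho)=\int_0^L\psi\,U_0^{-1}\,T\big(U_1\varphi,\,U_1\varphi,\,(U_2\tilde\varphi)^*\big)\,dz .$$

Let $E\subset\mathbb C^L$ be spanned by the entries of the sequences $Y_r(\nu)$ of Eq. (3.3) and by their complex conjugates. This space describes the first-order effects of $\rho$ on linear propagation. The next lemma shows that such effects cannot cancel the mixing.

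**Lemma 3.** There are real $\xi_*,\Delta$ with $\xi_*<-R$ and $\xi_*+\Delta>R$, an integer $L$, and $c>0$, such that for small $\eta$ and $|\xi_0-\xi_*|\le\eta$,

$$\mathrm{dist}\big(\nabla_\rho I(0),E\big)\ge c\,|\psi|\,|\varphi|^2\,|\tilde\varphi| .$$

*Proof. Step 1: the limit of $E$.* Regard the generators of $E$ as infinite sequences in $\nu$. They are analytic in $\eta$ and in the real parameters $(\xi_0,\Delta)$, which range over the open set $\xi_0<-R$, $\xi_1>R$. By the Dyson series, each Taylor coefficient in $\eta$ is of *linear type*: a finite combination of sequences $\nu^se^{i\varpi\nu}$, with $\varpi$ a linear frequency.

Choose a maximal subfamily having a full-size minor that is not identically zero. Suppose that at $\eta=0$ it is dependent for all parameter values. On a smaller open set there is then a relation with analytic coefficients, one of them equal to 1. Replace that member by the corresponding combination divided by $\eta$. This keeps the Taylor coefficients of linear type, and lowers by one the order of vanishing of the minor at $\eta=0$.

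The process therefore stops. On some open parameter set we obtain an analytic family $\mathcal B$ that is independent and of linear type at $\eta=0$. By maximality and continuity, its span contains all the generators for small $\eta$, including $\eta=0$.

By Lemma 2, we can pick $(\xi_*,\Delta)$ in this set so that, for all labels:

- the differences in parts (i) and (ii) of that lemma, apart from the trivial one, are not multiples of $2\pi$;
- $V_{aacd}\,\hat\beta(q_{aacd})\ne0$.

At this point and at $\eta=0$, the family $\mathcal B$ and the distinct sequences $e^{iq_{abcd}\nu}$ are jointly independent. Fix $L$ so that they are independent on $0\le\nu<L$.

*Step 2: the gradient at $\eta=0$.* Let the weights $f_\nu$ annihilate $\mathcal B$, and vary $\rho$ by $f(z)=\sum_\nu f_\nu\beta(z-\nu)$. The first variations of $U_1$, $U_2^*$ and $U_0^{-1}$ then vanish outside the window, so we may Fourier transform them on the whole line.

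For the wave $e_ae^{ik_az}$, the equation $\delta\varphi'=iH\delta\varphi+ifJe_ae^{ik_az}$ gives

$$\int\delta\varphi\,e^{-ikz}dz=Z_1(k)Je_a\int fe^{i(k_a-k)z}dz .$$

In $I$ this is needed at $k=k_a-q$. In the same way, the conjugate wave gives $Z_2(k_c+q)Je_c\int fe^{iqz}dz$, and the adjoint wave gives $\ell_dJZ_0(k_d+q)\int fe^{iqz}dz$. Expanding $\psi,\varphi,\tilde\varphi$ in eigenvectors, we obtain

$$\sum_\nu f_\nu\frac{\partial I}{\partial\rho_\nu}=\sum_{abcd}\varphi_a\varphi_b\tilde\varphi_c^*\psi_d\,V_{abcd}\,\hat\beta(q_{abcd})\sum_\nu f_\nu e^{iq_{abcd}\nu}. \tag{3.6}$$

*Step 3.* For each $(a,c,d)$, choose weights that annihilate $\mathcal B$ and depend continuously on $(\eta,\xi_0)$. At $(0,\xi_*)$, require that they give 1 on $e^{iq_{aacd}\nu}$ and 0 on all the other mismatch sequences. Step 1 makes this possible. These weights annihilate $E$, and by Eq. (3.6) and continuity their value on $\nabla_\rho I$ is

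$$\varphi_a^2\tilde\varphi_c^*\psi_d\,V_{aacd}\,\hat\beta(q_{aacd})+o(1)\,|\psi||\varphi|^2|\tilde\varphi| .$$

Taking $a,c,d$ to label the largest components proves the lemma. ∎

### 3.4 Development of the cascade

We use the frequency comb

$$p_m=\lambda_0+R-(m+1)\Delta,\qquad m\in\mathbb Z,$$

which is closed under the nonlinearity, and write $S^m$ for $S^{p_m}$. *Stage $m$* is the interval $z_m\le z\le z_{m+1}$, with $z_m=m\Delta/\eta$. In it, the detuning of $p_m$ runs from $R-\Delta$ through $\xi_*$ and the band to $R$. Since $\Delta>2R$, all other frequencies stay outside the band. Below, $w$ is evaluated at the detuning of $p_m$.

Choose a regular interval $[\xi_-,\xi_+]$ on which $\kappa>0$ and $G^{5/6}<w<G$. Fix an interior point $\xi_h$ and write $w(\xi_h)=G^h$. Then fix $\xi'\in(\xi_-,\xi_h)$ so close to $\xi_h$ that

$$\int_{\xi'}^{\xi_h}\kappa<\frac34\int_{\xi'}^{\xi_+}\kappa . \tag{3.7}$$

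None of these choices depends on $\eta$ or $\gamma$.

Let $P_0=0$, $P_1=1$, $P_m=2P_{m-1}+P_{m-2}$ be the Pell numbers. Let $n$ be the first index with $P_n\ge1/(3/2-\gamma)$. Define

$$x=\frac{3/2-h}{P_n},\qquad a_m=G^{xP_m-1/2},\qquad F_m=\frac{a_m}{G}.$$

Since $5/6<h<1$ and $P_{n-1}\le P_n/2$, we have

$$F_m=a_{m-1}^2a_{m-2}\ \ (m\ge2),\qquad G^{-1/2}=a_0\ll a_1\ll\dots\ll a_{n-1}\ll G^{-1/6},\qquad F_n=G^{-h}. \tag{3.8}$$

The seed consists of $S^0$ and $S^1$, with norms $F_0$ and $F_1$ and with directions to be chosen. Its size is below $G^{-\gamma}$, because $x<3/2-\gamma$.

We need upper bounds also for complex $\rho$. For this we treat $S^*$ as an independent field, obeying the conjugate equation with $\rho$ left unconjugated. Norms then refer to the larger of the two fields. All bounds on propagators and on $\mathcal N$ remain valid, and the solution is holomorphic in the $\rho_\nu$.

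In stage $m$, let $y=S^m$ and let $r$ collect the other frequencies. Let $r_{\rm lin}$ be the linear evolution of $r(z_m)$. Let $y_0$ solve

$$y_0'=iH(\xi+\rho)\,y_0+iT\big(r_{\rm lin}^{m-1},r_{\rm lin}^{m-1},(r_{\rm lin}^{m-2})^*\big),\qquad y_0(z_m)=y(z_m), \tag{3.9}$$

with the source omitted for $m=0,1$. Finally, put $B_0=F_1$ and $B_m=a_{m-1}$ for $m\ge1$.

**Lemma 4.** For all complex $|\rho_\nu|\le\eta$, throughout the stages $m<n$ and in stage $n$ up to $\xi'$,

$$|y|,|y_0|\lesssim wF_m,\qquad |y-y_0|\ll wF_m,$$

$$\|r\|\lesssim B_m,\qquad \|r-r_{\rm lin}\|\lesssim(wF_m+B_m)^2B_m .$$

*Proof.* We also prove by induction that at $z_m$, for $m\ge1$,

$$|S^{m-1}|\lesssim a_{m-1},\qquad\sum_{l\ne m-1}|S^l|\lesssim B_{m-1},\qquad\sum_{l\ge m}|S^l|\lesssim F_m . \tag{3.10}$$

Thus every stage, including $m=0$, starts with $|y|\lesssim F_m$ and $\|r\|\lesssim B_m$. Lemma 1(i) gives $|y_0|\lesssim wF_m$.

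Work on an initial part of the stage where $\|S\|\le G^{-c}$, with $c>0$ small. A single frequency generates no other, so by Eq. (2.5) the nonlinear source of $r$ is at most $C\|S\|^2\|r\|$. The propagators of $r$ are bounded. Gronwall's inequality then gives

$$\|r\|\lesssim B_m,\qquad \|r-r_{\rm lin}\|\lesssim(y_{\max}+B_m)^2B_m,$$

where $y_{\max}$ is the running maximum of $|y|$.

The true source of $y$ differs from that in Eq. (3.9) by three contributions.

1. Replacing $S$ by $r$ costs at most $C\|S\|^2|y|\ll y_{\max}$.
2. Replacing $r$ by $r_{\rm lin}$ costs $\lesssim B_m^3(y_{\max}+B_m)^2$.
3. For $m\le1$, all of $\mathcal N^m(r_{\rm lin})$ is $\lesssim B_m^3\ll F_m$. For $m\ge2$, the only cubic term with frequency $p_m$ and at least two factors of frequency $p_{m-1}$ is the one retained. The rest is $\lesssim a_{m-1}a_{m-2}^2+a_{m-1}^5$.

By Eq. (3.8), $a_{m-1}a_{m-2}^2\ll F_m$ and $B_m^5\ll F_m$. The total error is therefore $\ll F_m+y_{\max}$.

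Let $Q=\sup|y|/w$. Since $w\ge1$ is nondecreasing, $y_{\max}\le wQ$. Duhamel's formula and Lemma 1(i) give

$$|y-y_0|\ll w\,(F_m+Q).$$

Hence $Q\lesssim F_m$, which yields the four bounds. They imply $\|S\|\ll G^{-c}$ if $c$ is small enough, so by continuity they hold on the whole range.

At $z_{m+1}$ the first two bounds of Eq. (3.10) follow at once. For $m\ge1$, the frequencies $l>m$ have total size $\lesssim F_m+a_m^2a_{m-1}\lesssim F_{m+1}$. For $m=0$ their size is $\lesssim F_1$. ∎

**Lemma 5.** There are seed directions and real values $|\rho_\nu|\le\sigma$ for which $|S^n|\gtrsim w(\xi')F_n$ at the point $\xi'$ of stage $n$.

*Proof.* In each stage, choose the cells inside the band as in Lemma 1(ii). Together with Lemma 1(i), this gives $|U(\xi,-R)|\gtrsim w(\xi)$ throughout the band. All other cells are set to zero, except as specified below.

Choose the directions of $S^0(0)$ and $S^1(0)$ to maximize their linear amplification up to $z_1$ and $z_2$ respectively. By Lemma 4, $|S^0(z_1)|\gtrsim a_0$ and $|S^1(z_2)|\gtrsim a_1$. That lemma also shows that the lower bound on an amplified frequency survives the following stage.

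Suppose inductively that stage $m\ge2$ starts with $|S^{m-1}|\gtrsim a_{m-1}$ and $|S^{m-2}|\gtrsim a_{m-2}$. Place the window of Lemma 3 at the first cell boundary after the detuning of $p_m$ reaches $\xi_*$. The target point is $R$ if $m<n$, and $\xi'$ if $m=n$. Below, $w$ denotes its value there.

The propagator from the end of the window to the target has a row $\psi_f$ with $|\psi_f|\gtrsim w$. The corresponding component of $y_0$ at the target is

$$\Phi_m=\psi_fU_0(L)\Big[y_0(0)+i\int_0^LU_0^{-1}T\,dz\Big]+\Phi_{\rm out}.$$

Here $z$ is measured from the entrance of the window, and $T$ is the source in Eq. (3.9). The term $\Phi_{\rm out}$ is driven after the window, so it depends on the window's cells only through $U_1(L)$ and $U_2(L)^*$.

Since $\partial U_r(L)/\partial\rho_\nu=iU_r(L)Y_r(\nu)$, the gradient of $\Phi_m$ at zero is $i\nabla_\rho I$ plus an element of $E$. In $I$ we have $\psi=\psi_fU_0(L)|_{\rho=0}$, $|\varphi|\gtrsim a_{m-1}$ and $|\tilde\varphi|\gtrsim a_{m-2}$. By Lemma 3, some cell satisfies

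$$|\partial\Phi_m/\partial\rho_\nu|\ge K^{-C}wF_m .$$

Lemma 4 and Cauchy's estimate bound the remainder of the linear Taylor expansion in this variable by $K^CwF_m\rho_\nu^2$, where we may take the same $C\ge1$. Therefore one of the two values $\rho_\nu=0$ and $\rho_\nu=K^{-2C}/2\le\sigma$ gives $|\Phi_m|\gtrsim wF_m$. Since $|y-y_0|\ll wF_m$, the induction closes. ∎

### 3.5 Random profiles and onset of conversions

We now fix the seed of Lemma 5 and pass from one profile to almost all. We use the inequality of Brudnyi and Ganzburg [15]. If $P$ is a real polynomial of degree at most $d$ on a convex body in $\mathbb R^\Lambda$, and $\mathcal E$ is a measurable subset of relative volume at least $\eta$, then

$$\sup|P|\le(4\Lambda/\eta)^d\sup_{\mathcal E}|P| .$$

It extends to complex polynomials by applying it to $\mathrm{Re}(e^{i\phi}P)$.

Let $\Phi(\rho)$ be the large component of $S^n$ in Lemma 5, divided by $w(\xi')F_n$. It depends on $\Lambda=O(1/\eta)$ variables. By Lemmas 4 and 5, for some $C\ge1$:

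- $\Phi$ is holomorphic and bounded by $K^C$ on the polydisc $|\rho_\nu|\le\eta$;
- $|\Phi|\ge K^{-C}$ at one point of the cube $[-\sigma,\sigma]^\Lambda$.

Since $\sigma/\eta\le\eta^3$, Cauchy's estimate on complex lines through the origin shows that the Taylor polynomial of degree $d$ approximates $\Phi$ on the cube within $K^C\eta^{3d}$. Take $d=\lceil6C\ln K/\ln(1/\eta)\rceil$.

Suppose the event $|\Phi|\le K^C\eta^{3d}$ had probability at least $\eta$. Then on the whole cube

$$|\Phi|\le2K^C(4\Lambda\eta^2)^d+K^C\eta^{3d}\le3K^C\eta^{d/2}\le3K^{-2C},$$

a contradiction. Since $\eta^{3d}\ge K^{-18C}\eta^3$, we conclude that with probability at least $1-\eta$,

$$|y(\xi')|\gtrsim w(\xi')F_n . \tag{3.11}$$

It remains to reach an amplitude independent of $\eta$. Take a realization satisfying Eq. (3.11), and suppose that $\|S\|\le2A_*\le1/2$ in stage $n$ up to $\xi_+$. For small enough $A_*$, Gronwall's inequality and Eq. (3.8) give

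$$\|r\|\lesssim a_{n-1}\,e^{CA_*^2/\eta}\ll G^{-1/9}. \tag{3.12}$$

The constant in the exponent refers to a single stage, so it does not depend on $\gamma$. By Eq. (2.5), the nonlinear term in the equation for $y$ is then at most $C(A_*^2|y|+G^{-1/3})$.

On $[\xi_-,\xi_+]$ choose $\kappa_0\le\min\kappa$, and redefine $y_-$ by adding $G^{-1/4}$ to it. For small $A_*$ and $\eta$, Eqs. (3.1) and (3.2) then hold for the nonlinear solution with $\tau=\kappa_0/8$. On this interval $wF_n\ge G^{-1/6}$, so Lemma 4 still gives $y_-(\xi_-)\lesssim w(\xi_-)F_n$.

If $y_+\le y_-$ held throughout $[\xi_-,\xi']$, we would have $y_-'\le(\kappa-3\kappa_0/4)y_-$. This would give $|y(\xi')|\ll w(\xi')F_n$, contrary to Eq. (3.11). So $y_+>y_-$ at some point of this interval, and by Eq. (3.2) at all later points. Hence $y_+'\ge\frac34\kappa y_+$ on $[\xi',\xi_+]$, and

$$y_+(\xi_+)\gtrsim\exp\Big[\frac1\eta\Big(\frac34\int_{\xi'}^{\xi_+}\kappa-\int_{\xi'}^{\xi_h}\kappa\Big)\Big].$$

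By Eq. (3.7) this diverges as $\eta\to0$, contradicting $\|S\|\le2A_*$.

Thus $\|S\|$ reaches $2A_*$ at a first point $z_*\le(n+1)\Delta/\eta$. Equation (3.12) holds up to that point, so the single frequency $p_n$ carries all but $o(1)$ of the norm. Some $|S_j(t,z_*)|$ therefore exceeds $A_*$ for all $t$. Finally, $P_n\ge2^{n-1}$ gives $n\le C\ln\frac1{3/2-\gamma}$. This completes the proof of the theorem. ∎

## 4 Examples

### 4.1 The two-beam antenna

In the model of [4], each of two beams $L,R$ carries neutrinos $(\omega_0,\ g=1+\epsilon)$ and antineutrinos $(-\omega_0,\ g=-1)$. Let $\mu_v=\mu(1-\mathbf v_L\cdot\mathbf v_R)$. We show that the theorem applies whenever

$$v_L\ne v_R,\qquad \epsilon>0,\qquad \epsilon\mu_v>2\omega_0>0 .$$

This includes the parameters $\epsilon=1$, $\mu_v=40\,\omega_0$ used there.

Hypothesis (A1) is clear, and $|c_j|=|g_j|\epsilon\mu_v^2/|v_L-v_R|\ne0$. In the variables $X_{L,R}=\xi-\epsilon\mu_v-v_{L,R}k$, the polynomial $D$ is obtained, up to a constant factor, by clearing denominators in

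$$\mu_v^2\,\chi(X_L)\chi(X_R)=1,\qquad \chi(X)=\frac{1+\epsilon}{X+\omega_0}-\frac1{X-\omega_0}.$$

The critical values of $\chi$ are $\chi_\pm=(\sqrt{1+\epsilon}\pm1)^2/(2\omega_0)$. Our condition on the parameters says that $1/(\mu_v^2\chi_+)<\chi_-$.

The value $1/(\mu_v^2\chi_+)$ is therefore not critical. Where $\chi(X_L)$ takes it, the two solutions for $X_R$ have a square-root branch point, so they are not rational in $X_L$. There is also no factor depending on $X_L$ alone, because the numerator and denominator of $\chi$ are coprime. This proves (A2).

On $(-\omega_0,\omega_0)$ we have $\chi\ge\chi_+$, and $\chi$ diverges at both ends. To the right of its local maximum at $X>\omega_0$, it falls from $\chi_-$ to 0. The dispersion relation thus has a smooth real branch $X_R(X_L)$ over $(-\omega_0,\omega_0)$ that tends to $+\infty$ at both ends. Its slope takes every real value, including $v_R/v_L$.

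At such a point the line of constant $\xi$ is tangent to the curve, so $\xi-\xi_c\propto(k-k_c)^s$ to leading order, with $s\ge2$. Nearby real values of $\xi$ then have non-real $k$. This proves (A3). The inverted mass ordering follows by $X_{L,R}\to-X_{L,R}$.

### 4.2 Many angles and energies

Consider any spectrum that obeys (A1) and has at least two directions. If $D$ factorized, the sum of the roots of one factor would be a polynomial in $\xi$. By Eq. (2.6), some nonempty proper subset $\mathcal J$ of the modes would then satisfy

$$\sum_{j\in\mathcal J}c_j=\sum_{\substack{j\in\mathcal J,\ l\notin\mathcal J\\ v_l\ne v_j}}\frac{\mu_{jl}^2g_jg_l}{v_l-v_j}=0 .$$

For each $\mathcal J$ this is a nontrivial quadratic condition on the weights. Hypothesis (A2) therefore holds for all weights outside a finite union of quadrics. The theorem applies to every such spectrum that is unstable, whether the instability is slow or fast.

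## 5 Conclusions

We have determined the smallest seed that converts flavor in a neutrino antenna with a slowly falling, weakly fluctuating matter density. It is $G^{-3/2}$ up to subexponential factors, where $G$ is the exponential of the growth integral. For seeds of size $\delta\to0$, the critical gradient is accordingly

$$\eta_{\rm crit}=\frac32\,\frac{\Gamma}{\ln(1/\delta)}\,\big[1+o(1)\big],$$

which is $3/2$ times the linear estimate. This turns the cascade observed numerically in [4] into a sharp criterion, valid also for multi-angle spectra. It shows that a growth integral too small to bring the seed to order one does not by itself ensure stability. Equation (3.4) gives a condition that does.

The result has definite limits. It is asymptotic, and we have not computed the subexponential factors or the amplitude $A_*$. It concerns the most dangerous seed of a given size, rather than a particular physical source of seeds. We have assumed finitely many outgoing modes, a constant neutrino density and no vacuum mixing. Fluctuations are used only in part (b): for an exactly linear profile part (a) still holds, but we have not shown it to be sharp.

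Within these limits, a decaying linear prediction is not needed for the cascade to stop, nor is a large one needed for it to succeed: what matters is whether the amplified waves exceed $G^{-1/2}$. This may be relevant for slow instabilities below the SN shock, whose linear amplification has been found to be marginal [9]. Extending the analysis to continuous spectra and realistic seeds is the natural next step.
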